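\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\BS}{\operatorname{BS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cohomological Separability of GBS Groups: A Short Proof]{Cohomological Separability of Generalised Baumslag--Solitar Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group has \emph{separable cohomology} when it has the same cohomology as its profinite completion for all finite coefficient modules. Cohen and Wykowski classified the generalised Baumslag--Solitar groups with this property, and found the cohomological dimension of the profinite completion of every Baumslag--Solitar group. We give a short proof of both theorems. It works one prime at a time with subgroups of finite index and trivial coefficients, and uses no profinite Bass--Serre theory.
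\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a group $\G$ are recorded by its profinite completion $\iota\colon\G\to\Gh$, and one may ask whether they remember the cohomology of $\G$. The group $\G$ has \emph{separable cohomology}, or is \emph{good} in the sense of Serre \cite[I.2.6]{Serre}, if
\[
\iota^*\colon H^i(\Gh,M)\to H^i(\G,M)
\]
is bijective for every $i$ and every finite $\G$-module $M$. For graphs of groups this is usually established by means of an efficient splitting, as in \cite{GJZ}. That method requires residual finiteness, which fails for most of the \emph{Baumslag--Solitar groups}
\[
\BS(n,m)=\langle a,t\mid ta^nt^{-1}=a^m\rangle .
\]
Cohen and Wykowski \cite{CW} nevertheless settled the question for all of these groups. They call $n$ and $m$ \emph{isocratic} if each common prime divisor occurs in $n$ and in $m$ with the same exponent.

\begin{theorem}[{\cite[Theorem 1.1]{CW}}]\label{Thm:A}
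Let $\G=\BS(n,m)$ with $n,m\neq0$. Then $\cd\G=2$, and precisely one of the following occurs.
\begin{enumerate}
\item Either $\gcd(n,m)=1$ or $|n|=|m|$. Here $\cd\Gh=2$ and the cohomology of $\G$ is separable.
\item The pair $n,m$ is isocratic, $\gcd(n,m)>1$ and $|n|\neq|m|$. Here $\cd\Gh=2$ and the cohomology of $\G$ is not separable.
\item The pair $n,m$ is not isocratic. Here $\Gh$ has torsion, $\cd\Gh=\infty$, and the cohomology of $\G$ is not separable.
\end{enumerate}
\end{theorem}

The groups $\BS(2,3)$, $\BS(6,10)$ and $\BS(2,4)$ illustrate the three cases. More generally, a \emph{generalised Baumslag--Solitar (GBS) group} is the fundamental group of a finite connected graph of infinite cyclic groups. Each cycle $\Upsilon$ of the graph has two \emph{augmentation products} $n(\Upsilon)$ and $m(\Upsilon)$, which play the roles of $|n|$ and $|m|$; see Section~\ref{Sec:Prelim} for the definitions.

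\begin{theorem}[{\cite[Theorem 1.2]{CW}}]\label{Thm:B}
Let $\G$ be a GBS group over a reduced graph $\Xi$. The cohomology of $\G$ is separable exactly when at least one of the following is true.
\begin{enumerate}
\item $\Xi$ is a cycle and $\gcd(n(\Xi),m(\Xi))=1$.
\item $\G$ satisfies the following two conditions, which are equivalent:
\begin{enumerate}
\item $n(\Upsilon)=m(\Upsilon)$ for all cycles $\Upsilon\subseteq\Xi$;
\item the profinite topology of $\G$ restricts to the full profinite topology on every vertex group.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{CW}, which is the only earlier one we know, decomposes $\Gh$ as a graph of profinite groups and determines the closures of the vertex groups. It then compares the abstract and profinite Mayer--Vietoris sequences, by separate calculations with twisted coefficients for the different kinds of graph. We replace this by three observations about a prime $p$.
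\begin{itemize}
\item If the vertex generators have orders divisible by arbitrarily large powers of $p$ in finite quotients, then finite covers kill every $p$-primary class of degree two.
\item If those orders are always prime to $p$, then $\cd_p\Gh\leq1$, because an element of order prime to $p$ has a canonical lift to any central extension by $\Z/p$.
\item Subgroups of finite index have Euler characteristic zero, so their second Betti numbers modulo $p$ are found by counting homomorphisms to $\Z/p$.
\end{itemize}
Beyond these, only textbook facts are needed.

Several ingredients have precedents. Comparing the orders of conjugate powers, and mapping to affine groups of $\Z/p^k$, are both ideas used in \cite[Section 4]{CW}, as is the resulting source of torsion in $\Gh$. The first observation is a cellular form of the familiar Mayer--Vietoris argument for goodness, cf.\ \cite{GJZ}. The quotients in Lemmata~\ref{Lem:Plateau} and~\ref{Lem:Leaf} are instances of Levitt's plateau construction \cite[Section 3]{Levitt}, and a similar arc appears in \cite[Proposition 4.8]{CW}. We prove everything that we take from these sources.

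Section~\ref{Sec:Prelim} fixes notation and recalls standard facts. Section~\ref{Sec:Gen} treats an arbitrary GBS group at a single prime. Theorem~\ref{Thm:A} is deduced in Section~\ref{Sec:Cycle}, in the more general form for cycles given in \cite{CW}, and Theorem~\ref{Thm:B} in Section~\ref{Sec:General}.

\section{Preliminaries}\label{Sec:Prelim}

Throughout, $p$ and $q$ are primes, $\nu_p$ is the $p$-adic valuation, and $\Fp$ carries the trivial action.

\subsection{Cohomology of Profinite Groups}
We use the following facts about a profinite group $G$.
\begin{itemize}
\item[(P1)] $\cd G=\sup_p\cd_pG$, and $\cd_pG\leq k$ if and only if $H^{k+1}(G,M)=0$ for all finite $p$-primary modules $M$ \cite[I.3.1]{Serre}.
\item[(P2)] If $G$ has an element of order $p$, then $\cd_pG=\infty$ \cite[I.3.3]{Serre}.
\item[(P3)] If every profinite central extension by $\Z/p$ of every open subgroup of $G$ splits, then $\cd_pG\leq1$.
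\end{itemize}
The hypothesis of (P3) says that $H^2(-,\Fp)$ vanishes on open subgroups. Passing to the limit, it vanishes on a Sylow $p$-subgroup $S$, whence $\cd_pG=\cd S\leq1$ \cite[I.2.2, I.2.3, I.3.3, I.4.1]{Serre}.

An element of $G$ is a \emph{$p'$-element} if the closed subgroup it generates has order prime to $p$. Powers and conjugates of $p'$-elements are $p'$-elements.

\subsection{Graphs of Groups}
Let $\Xi$ be a finite connected graph in which each edge $e$ carries non-zero integer \emph{labels} $n_e$ and $m_e$, placed at its initial vertex $d_0(e)$ and terminal vertex $d_1(e)$ respectively. Reversing $e$ exchanges the labels. Given a spanning tree $\Theta$, the GBS group $\G$ over $\Xi$ has a generator $a_v$ for each vertex, a generator $t_e$ for each edge, and relations
\begin{equation}\label{Eq:Pres}
t_e\,a_{d_0(e)}^{n_e}\,t_e^{-1}=a_{d_1(e)}^{m_e}\quad\text{for all }e,\qquad t_e=1\quad\text{for }e\in\Theta .
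\end{equation}
A change of $\Theta$ does not affect $\G$ or the conjugacy classes of the $a_v$. As in \cite{CW}, the graph is \emph{reduced} if no separating edge has a label $\pm1$. This is assumed only in Section~\ref{Sec:General}.

A \emph{cycle} is a connected graph with all valences equal to two, so a loop is a cycle. Orient a cycle $\Upsilon\subseteq\Xi$ coherently and put $n(\Upsilon)=\prod_{e\in\Upsilon}|n_e|$ and $m(\Upsilon)=\prod_{e\in\Upsilon}|m_e|$. Applying \eqref{Eq:Pres} along paths shows that any two of the $a_v$ have conjugate non-trivial powers, and that $a_v^{n(\Upsilon)}$ is conjugate to $a_v^{\pm m(\Upsilon)}$ when $v\in\Upsilon$. Conjugate elements have equal orders. So if $v\in\Upsilon$ and $a_v$ has order $r$ in some finite quotient of $\G$, then
\begin{equation}\label{Eq:Gcd}
\gcd(r,n(\Upsilon))=\gcd(r,m(\Upsilon)).
\end{equation}

\begin{definition}
A prime $p$ is \emph{balanced} if $\nu_p(n(\Upsilon))=\nu_p(m(\Upsilon))$ for every cycle $\Upsilon\subseteq\Xi$, and \emph{unbalanced} otherwise.
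\end{definition}

Build a $2$-complex $X$ from a circle for each vertex and an annulus for each edge $e$, gluing the ends of the annulus by covering maps of degrees $n_e$ and $m_e$. Then $X$ is a $K(\G,1)$ \cite{SW}, so $\cd\G\leq2$. For a subgroup $U\leq\G$ of finite index, the cover $X_U$ is built from circles and annuli in the same way. Thus $U$ is a GBS group whose vertex generators are conjugate in $\G$ to powers of the $a_v$. Moreover $\chi(X_U)=0$, that is,
\begin{equation}\label{Eq:Euler}
\dim H^2(U,\Fp)=\dim\operatorname{Hom}(U,\Fp)-1 .
\end{equation}

\subsection{Cohomological Separability}
Call $\G$ \emph{$p$-good} if $\iota^*$ is bijective in every degree for all finite $p$-primary modules. A finite module is the direct sum of its primary components, so $\G$ has separable cohomology if and only if it is $p$-good for every $p$. By (P1), a $p$-good GBS group has $\cd_p\Gh\leq2$. The next lemma is the $p$-primary form of an exercise in \cite[I.2.6]{Serre}.

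\begin{lemma}\label{Lem:Serre}
Let $\cd\G\leq2$. Suppose that for each finite $p$-primary module $M$, every class in $H^2(\G,M)$ vanishes on some subgroup of finite index. Then $\G$ is $p$-good.
\end{lemma}

\begin{proof}
We induct on the degree $i$, the case $i=0$ being clear. Let $i>0$ and let $x$ lie in $H^i(\G,M)$ or $H^i(\Gh,M)$. Then $x$ vanishes on a subgroup of finite index, open in the second case. This is automatic for $\Gh$, and for $\G$ when $i\neq2$; otherwise it is the hypothesis. By Shapiro's lemma, $x$ is killed by the embedding of $M$ in the finite module $M'$ coinduced from this subgroup. Hence $x=\delta y$ for a class $y$ of degree $i-1$ with coefficients in $M'/M$.

If $x$ is a class of $\G$, then $y$ is in the image of $\iota^*$ by induction, and so is $x$. If $x$ is a class of $\Gh$ with $\iota^*x=0$, then $\iota^*y$ lifts to a class with coefficients in $M'$. By induction so does $y$, and $x=0$.
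\end{proof}

\section{Profinite Cohomology at a Single Prime}\label{Sec:Gen}

In this section $\G$ is any GBS group. Let $A_v(p)$ denote the Sylow $p$-subgroup of the procyclic group $\overline{\langle\iota(a_v)\rangle}\leq\Gh$. It is finite precisely when the powers of $p$ dividing the orders of $a_v$ in finite quotients of $\G$ are bounded.

\begin{lemma}\label{Lem:Orders}
\leavevmode
\begin{enumerate}
\item There are non-zero integers $x_v$ such that, for every balanced $p$ and every $k\geq1$, the group $\G$ acts on $\Z/p^k$ by affine maps with $a_v$ acting as $z\mapsto z+x_v$. In particular, $A_v(p)$ is infinite for all $v$ if $p$ is balanced.
\item If $p$ is unbalanced, then $A_v(p)$ is finite for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Solve the equations $n_ex_{d_0(e)}=m_ex_{d_1(e)}$, $e\in\Theta$, in non-zero rationals by moving along the tree, and clear denominators. For each edge put
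\[
\lambda_e=\frac{m_e\,x_{d_1(e)}}{n_e\,x_{d_0(e)}} .
\]
Then $\lambda_e=1$ for $e\in\Theta$. For $e\notin\Theta$, multiplying around the cycle $\Upsilon\subseteq\Theta\cup\{e\}$ gives $\lambda_e=\pm m(\Upsilon)/n(\Upsilon)$, which is a $p$-adic unit. The maps $a_v\colon z\mapsto z+x_v$ and $t_e\colon z\mapsto\lambda_ez$ therefore permute $\Z/p^k$, and they satisfy \eqref{Eq:Pres}. For large $k$, the order of $a_v$ in this action is $p^{k-\nu_p(x_v)}$.

(2) Take a cycle $\Upsilon$ with $\nu_p(n(\Upsilon))\neq\nu_p(m(\Upsilon))$ and a vertex $v\in\Upsilon$. By \eqref{Eq:Gcd}, the order $r$ of $a_v$ in any finite quotient satisfies $\nu_p(r)\leq\nu_p(n(\Upsilon))$. For any other vertex $w$, some fixed power $a_w^j$ with $j\neq0$ is conjugate to a power of $a_v$, so the order of $a_w$ in that quotient divides $jr$.
\end{proof}

\begin{proposition}\label{Prop:Balanced}
If $p$ is balanced, then $\G$ is $p$-good.
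\end{proposition}

\begin{proof}
Let $M$ be a finite $p$-primary module. Take normal subgroups $N'\leq N$ of finite index in $\G$, with $N$ acting trivially on $M$. The covering $X_{N'}\to X_N$ wraps each annulus lying over $e$ around its image $r_e$ times, where $r_e$ is the ratio of the orders of $a_{d_0(e)}^{n_e}$ in $\G/N'$ and in $\G/N$. By Lemma~\ref{Lem:Orders}(1) we can choose $N'$ so that $|M|$ divides every $r_e$.

Let $Y_N\subseteq X_N$ be the union of the vertex circles. By excision, $H^2(X_N,Y_N;M)$ is a direct sum of copies of $M$, one for each annulus. Pulling back to $(X_{N'},Y_{N'})$ multiplies coordinates by the numbers $r_e$, and is therefore zero. Since $Y_N$ is one-dimensional, $H^2(X_N,Y_N;M)$ surjects onto $H^2(X_N;M)=H^2(N,M)$. Hence the restriction $H^2(N,M)\to H^2(N',M)$ is zero, and Lemma~\ref{Lem:Serre} applies.
\end{proof}

\begin{proposition}\label{Prop:Lift}
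If $A_v(p)=1$ for all $v$, then $\cd_p\Gh\leq1$.
\end{proposition}

\begin{proof}
An open subgroup of $\Gh$ is the profinite completion $\widehat U$ of a subgroup $U\leq\G$ of finite index. By (P3), it is enough to split an arbitrary profinite central extension
\[
1\to\Z/p\to P\to\widehat U\to1 .
\]
If $g\in\widehat U$ is a $p'$-element, the preimage of $\overline{\langle g\rangle}$ in $P$ is abelian, so it is the product of $\Z/p$ with a group of order prime to $p$. Thus exactly one lift of $g$ is a $p'$-element.

Present $U$ as in \eqref{Eq:Pres}. By hypothesis its vertex generators map to $p'$-elements of $\widehat U$; send them to their $p'$-lifts in $P$. Lift the letters $t_e$ arbitrarily, using $1$ for edges of the spanning tree. The two sides of each relation become $p'$-elements of $P$ over the same element of $\widehat U$, so they are equal. We obtain a homomorphism $U\to P$ lifting $U\to\widehat U$, and its continuous extension to $\widehat U$ is a section.
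\end{proof}

\begin{corollary}\label{Cor:Bad}
If $p$ is unbalanced and $\G$ maps onto $\Z/q*\Z$ for some prime $q$, then $\G$ is not $p$-good.
\end{corollary}

\begin{proof}
Suppose that $\G$ is $p$-good. Then $\cd_p\Gh\leq2$, so by (P2) the finite groups $A_v(p)$ are trivial. Proposition~\ref{Prop:Lift} and $p$-goodness give $H^2(\G,M)=0$ for all finite $p$-primary $M$. By Shapiro's lemma, $H^2(U,\Fp)=0$ for all $U\leq\G$ of finite index. However, the kernel of the retraction $\Z/q*\Z\to\Z/q$ killing $\Z$ is free of rank $q$. Its preimage $U\leq\G$ has $\dim\operatorname{Hom}(U,\Fp)\geq2$, contrary to \eqref{Eq:Euler}.
\end{proof}

\section{The Cycle Case}\label{Sec:Cycle}

Let $\Xi$ be a cycle of length $s\geq1$, and write $n=n(\Xi)$ and $m=m(\Xi)$. Numbering the vertices and edges cyclically, $\G$ is generated by $a_1,\dots,a_s,t$ subject to
\begin{equation}\label{Eq:Cycle}
a_i^{n_i}=a_{i+1}^{m_i}\quad(1\leq i<s),\qquad t\,a_s^{n_s}\,t^{-1}=a_1^{m_s}.
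\end{equation}

\begin{lemma}\label{Lem:Coprime}
If $\gcd(n,m)=1$ and $p$ divides $nm$, then $\G$ is $p$-good.
\end{lemma}

\begin{proof}
Let $Q$ be a finite quotient of $\G$. By \eqref{Eq:Gcd}, the order of each $a_i$ in $Q$ is prime to $nm$, hence to every label. So \eqref{Eq:Cycle} shows that all the $a_i$ generate the same cyclic subgroup $C\leq Q$, and that $t$ normalises $C$. As $Q/C$ is cyclic and $p\nmid|C|$, every $p$-subgroup of $Q$ is cyclic.

Given a finite $p$-primary module $M$, choose a normal subgroup $N$ of finite index acting trivially on it. Taking $Q=\G/N^p[N,N]$ shows that $N/N^p[N,N]$ is cyclic, so $H^2(N,\Fp)=0$ by \eqref{Eq:Euler}. The $N$-module $M$ has a filtration with factors $\Fp$. Hence $H^2(N,M)=0$, and Lemma~\ref{Lem:Serre} applies.
\end{proof}

\begin{lemma}\label{Lem:Plateau}
If $q$ divides both $n$ and $m$, then there is an epimorphism $\G\to\Z/q*\Z$ taking some vertex generator to a generator of $\Z/q$.
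\end{lemma}

\begin{proof}
From the cyclic list $n_1,m_1,\dots,n_s,m_s$, delete the terms not divisible by $q$. Terms of both kinds remain, so some $m_i$ is immediately followed by some $n_j$. After renumbering cyclically, we may assume that $q$ divides $m_s$ and $n_j$, but divides neither $n_i$ nor $m_i$ for $1\leq i<j$. Define elements of $\Z/q$ by
\[
y_1=1,\qquad y_{i+1}=n_im_i^{-1}y_i\quad(1\leq i<j),\qquad y_i=0\quad(j<i\leq s).
\]
Send $a_i$ to $y_i$ and $t$ to a generator of $\Z$. The first $j-1$ relations in \eqref{Eq:Cycle} hold by construction, and both sides of each remaining relation become trivial.
\end{proof}

Theorem~\ref{Thm:A} is the case $s=1$ of the following statement, which is \cite[Theorem 4.9]{CW}.

\begin{theorem}\label{Thm:Cycle}
The conclusions of Theorem~\ref{Thm:A} hold for every GBS group $\G$ over a cycle $\Xi$, with $n=n(\Xi)$ and $m=m(\Xi)$.
\end{theorem}

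\begin{proof}
Coprime pairs and equal pairs are isocratic, so precisely one of the three cases occurs.

\emph{Separability.} In case (1), every prime is covered by Proposition~\ref{Prop:Balanced} or Lemma~\ref{Lem:Coprime}. In cases (2) and (3) we have $n\neq m$ and $\gcd(n,m)>1$. So some prime $p$ is unbalanced, and $\G$ is not $p$-good by Lemma~\ref{Lem:Plateau} and Corollary~\ref{Cor:Bad}.

\emph{Lower bounds on dimension.} Choose a prime $p$ dividing neither $nm$ nor any $x_v$. It is balanced, so $\G$ acts on $\Z/p$ as in Lemma~\ref{Lem:Orders}(1). The elements acting by translations form a subgroup $U$ of finite index, with a homomorphism $U\to\Fp$ that is non-zero on $a_1$. The exponent sum of $t$ maps $U$ onto an infinite cyclic group, and this gives a non-zero homomorphism $U\to\Fp$ that vanishes on $a_1$. Thus $H^2(U,\Fp)\neq0$ by \eqref{Eq:Euler}. By Shapiro's lemma and Proposition~\ref{Prop:Balanced}, the module $M$ coinduced from $U$ satisfies $H^2(\Gh,M)\cong H^2(\G,M)\neq0$. Hence $\cd\G=2$ and $\cd\Gh\geq2$.

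\emph{The upper bound in cases (1) and (2).} If $p$ is balanced, then $\cd_p\Gh\leq2$ by Proposition~\ref{Prop:Balanced}. If not, then $p$ divides exactly one of $n$ and $m$, since these are isocratic. Now \eqref{Eq:Gcd} gives $A_v(p)=1$ for all $v$, and $\cd_p\Gh\leq1$ by Proposition~\ref{Prop:Lift}.

\emph{Torsion in case (3).} Some unbalanced prime $p$ divides both $n$ and $m$. By Lemma~\ref{Lem:Plateau} with $q=p$, some $a_v$ survives in a quotient $\Z/p$ of $\G$, so $A_v(p)\neq1$. This group is finite by Lemma~\ref{Lem:Orders}(2). Thus $\Gh$ has torsion, and $\cd\Gh=\infty$ by (P2).
\end{proof}

\section{The General Case}\label{Sec:General}

It remains to supply the quotient required by Corollary~\ref{Cor:Bad} for the other graphs.

\begin{lemma}\label{Lem:Leaf}
If $\Xi$ is reduced and is neither a tree nor a cycle, then $\G$ maps onto $\Z/q*\Z$ for some prime $q$.
\end{lemma}

\begin{proof}
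Killing all the $a_v$ leaves the free group on the edges outside $\Theta$, which suffices if there are at least two such edges. Otherwise there is exactly one, and the average valence in $\Xi$ is two. As $\Xi$ is not a cycle, it has a vertex $w$ of valence one. The edge at $w$ is separating, so its label $k$ at $w$ has a prime divisor $q$. Killing $a_v$ for all $v\neq w$ leaves $\langle a_w,t\mid a_w^k\rangle$, which maps onto $\Z/q*\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Condition (2a) says that every prime is balanced, and (2b) says that every $A_v(p)$ is infinite. They are equivalent by Lemma~\ref{Lem:Orders}, and imply separability by Proposition~\ref{Prop:Balanced}. Condition (1) implies separability by Theorem~\ref{Thm:Cycle}.

Suppose that (1) and (2) both fail. Then there is an unbalanced prime $p$, and in particular $\Xi$ is not a tree. By Lemma~\ref{Lem:Plateau} or Lemma~\ref{Lem:Leaf}, the group $\G$ maps onto some $\Z/q*\Z$. By Corollary~\ref{Cor:Bad} it is not $p$-good.
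\end{proof}

\begin{remark}
The argument decides each prime separately: a GBS group over a reduced graph is $p$-good if and only if $p$ is balanced or condition (1) of Theorem~\ref{Thm:B} holds. Cycles with coprime augmentation products also arise in the classification of large GBS groups, due independently to Levitt and Mecham. They represent exactly the non-cyclic GBS groups that are not large; see \cite[Section 1]{Levitt}.
\end{remark}

\end{document}
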